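\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prob}[thm]{PROBLEM}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\G}{\Gamma}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\whGamma}{\widehat{\Gamma}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Perm}{{\rm Perm}}
\newcommand{\Con}{{\rm Con}}

\begin{document}

\title{Nilpotency of renormalizable groups by counting cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\it Mathematics Subject Classification}. Primary: 20F18; Secondary: 20E18, 37B05}

\thanks{Keywords: non-co-Hopfian groups, renormalization, discriminant group, contraction subgroup}

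\begin{abstract}
A renormalization of a group $\G$ is an injective endomorphism whose image has finite index $d>1$. It defines an action of $\G$ on a Cantor set. Hurder, Lukina and van Limbeek proved that when $\G$ is finitely generated and this action has finite discriminant group, the quotient of $\G$ by the kernel of the action is virtually nilpotent, and that the quotient is nilpotent when the discriminant is trivial. We give a short, self-contained proof of their theorem. It counts cosets in $\G$, and uses no structure theory of profinite groups or of contraction groups. The proof also bounds the nilpotency class by the number of prime factors of $d$, counted with multiplicity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

An injective homomorphism $\vp \colon \G \to \G$ is a \emph{renormalization} of the group $\G$ if the index $d = [\G : \vp(\G)]$ satisfies $1 < d < \infty$. Groups that have one are called \emph{renormalizable}, or \emph{finitely non-co-Hopfian}. The model examples are multiplication by $2$ on $\mZ^n$ and the dilations of the integer Heisenberg group. We write $K_{\vp} = \bigcap_{n \geq 0} \vp^n(\G)$, and $C_{\vp}$ for the largest normal subgroup of $\G$ inside $K_{\vp}$.

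Nekrashevych and Pete \cite{NP2011}, refining a question of Benjamini, asked whether a finitely generated group must be virtually nilpotent if it has a renormalization with $K_{\vp}$ finite. The answer is yes when all the subgroups $\vp^n(\G)$ are normal, by van Limbeek \cite{vL2021}, and when $\G$ is virtually polycyclic, by Der\'e \cite{Dere2022}. Hurder, Lukina and van Limbeek \cite{HLvL2021} approached the question through the action of $\G$ on the Cantor set $\varprojlim \G/\vp^n(\G)$, whose kernel is $C_{\vp}$. The stabilizer of the base point in the closure of this action is the \emph{discriminant group} $\cD_{\vp}$. Their main theorem is the following.

\begin{thm}[{\cite[Theorem~1.1]{HLvL2021}}]\label{thm-main}
For every renormalization $\vp$ of a finitely generated group $\G$, the quotient $\G/C_{\vp}$ is
\begin{enumerate}
\item nilpotent, if $\cD_{\vp}$ is trivial;
\item virtually nilpotent, if $\cD_{\vp}$ is finite.
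\end{enumerate}
\end{thm}

The proof in \cite{HLvL2021} first shows that the action of the profinite completion of $\G$ is quasi-analytic, in order to extend $\vp$ to the closure of the action. It then applies two theorems of Reid \cite{Reid2014}, which split off a contracting normal subgroup and show that it is pronilpotent. Nilpotency finally comes from the work of Gl\"ockner and Willis \cite{GW2010} on totally disconnected contraction groups. Both their decomposition into a torsion group and $p$-adic Lie groups and their classification of the simple factors are used.

A second route is now available. Gl\"ockner and Willis \cite{GW2021} proved that locally pro-$p$ contraction groups are nilpotent, so that Reid's contracting subgroup is always nilpotent. Beaumont \cite{Beaumont2024} found a short proof of the fixed point theorem behind this result. This route also depends on \cite{Reid2014} and on the classification in \cite{GW2010}.

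In this work we prove Theorem~\ref{thm-main} without any of these results. Let $C_{\ell}$ be the normal core of $\vp^{\ell}(\G)$ in $\G$, and define the \emph{contraction subgroup}
\begin{equation}\label{eq-Lambda}
\Lambda = \{ g \in \G \mid \text{for each $\ell$, we have $\vp^n(g) \in C_{\ell}$ for all large $n$} \} \ .
\end{equation}
It is a quick consequence of the definitions that $\Lambda = \G$ when $\cD_{\vp}$ is trivial, and that $\Lambda$ has finite index when $\cD_{\vp}$ is finite. Theorem~\ref{thm-main} thus reduces to the next statement, which has no hypothesis on $\cD_{\vp}$. Here $\gamma_1(\Lambda) = \Lambda$ and $\gamma_{i+1}(\Lambda) = [\Lambda, \gamma_i(\Lambda)]$, and $\Omega(d)$ is the number of prime factors of $d$, counted with multiplicity.

\begin{thm}\label{thm-class}
Let $\vp$ be a renormalization of index $d$ of a finitely generated group $\G$. Then $\gamma_{\Omega(d)+1}(\Lambda) \subset C_{\vp}$. That is, the image of $\Lambda$ in $\G/C_{\vp}$ is nilpotent of class at most $\Omega(d)$.
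\end{thm}

The idea is to form a descending central series $\Lambda = L_0 \supset L_1 \supset \cdots$ whose terms are closed under taking $\vp$-preimages. A pigeonhole argument shows that the subgroups $L_i \, \vp(\G)$ decrease strictly until $L_i \subset C_{\vp}$. They all lie between $\vp(\G)$ and $\G$, so this takes at most $\Omega(d)$ steps.

Several ingredients have precedents. The group $\Lambda$ is the discrete counterpart of Reid's contracting subgroup, and it plays the same role in \cite[Section~6]{HLvL2021}. The observation that a high iterate of $\vp$ centralizes all normal sections of bounded order is taken from Reid's proof of pronilpotency \cite[Theorem~4.3]{Reid2014}. Taking unions of preimages, and bounding the length of a series by the prime factors of an index, are devices used in \cite{GW2010}. Berlatto and Sidki \cite{BS2007} obtained bounds of a similar form for groups already known to be nilpotent. What we add is to apply Reid's observation to the \emph{normal closures} of the subgroups $\vp^n(L_i)$. For these, the bound on the order of the sections is immediate, and the conclusion is nilpotency itself.

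Section~\ref{sec-renormalizable} recalls the definition of $\cD_{\vp}$. Theorem~\ref{thm-class} is proved in Section~\ref{sec-contraction}, and Theorem~\ref{thm-main} in Section~\ref{sec-finite}. The last two sections are not needed for these proofs. Section~\ref{sec-examples} shows that the same argument gives the nilpotency of Reid's contracting subgroup, and treats some examples. Section~\ref{sec-problems} states a problem about the bound.

\section{Renormalizable groups}\label{sec-renormalizable}

In this section we fix notation, and turn the finiteness of $\cD_{\vp}$ into a bound on indices in $\G$.

\subsection{Basic concepts}

Let $\vp \colon \G \to \G$ be a renormalization of index $d$. Put $\G_n = \vp^n(\G)$, so that $[\G : \G_n] = d^n$. The cores $C_n = \bigcap_{g \in \G} g \G_n g^{-1}$ form a descending chain of normal subgroups of finite index, with intersection $C_{\vp}$. For $S \subset \G$, the symbol $\vp^{-n}(S)$ denotes the full preimage of $S$ under $\vp^n$. Inclusions need not be proper.

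The group $\G$ acts by left translation on the Cantor set $X_{\vp} = \varprojlim \G/\G_{\ell}$. Let $\whGamma_{\vp}$ be the closure of its image in $\Homeo(X_{\vp})$ for the uniform topology.

\begin{defn}[\cite{HLvL2021}]
The \emph{discriminant group} $\cD_{\vp}$ is the stabilizer in $\whGamma_{\vp}$ of the point $(e\G_{\ell})_{\ell \geq 0} \in X_{\vp}$.
\end{defn}

\subsection{The algebraic model}

The finite group $Q_{\ell} = \G/C_{\ell}$ acts faithfully on $\G/\G_{\ell}$. These actions define a continuous injection $\varprojlim Q_{\ell} \to \Homeo(X_{\vp})$. Its domain is compact and contains a dense image of $\G$, so its image is $\whGamma_{\vp}$. This gives the standard description (see \cite[Theorem~4.4]{DHL2016})
\begin{equation}\label{eq-disc}
\cD_{\vp} \cong \varprojlim \ \G_{\ell}/C_{\ell} \ .
\end{equation}

\begin{lemma}\label{lem-index}
If $\cD_{\vp}$ is finite, then for each $\ell$ we have $[\G : \vp^{-n}(C_{\ell})] \leq |\cD_{\vp}|$ for all large $n$.
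\end{lemma}

\begin{proof}
This index is the order of the image of $\G_n$ in $Q_{\ell}$. These images decrease with $n$, so for large $n$ they equal a fixed subgroup $E_{\ell} \subset \G_{\ell}/C_{\ell}$. Taking $n$ large for both $\ell$ and $\ell+1$ shows that $Q_{\ell+1} \to Q_{\ell}$ maps $E_{\ell+1}$ onto $E_{\ell}$. Hence $E_{\ell}$ is a quotient of $\varprojlim E_j$, which embeds in $\cD_{\vp}$ by \eqref{eq-disc}.
\end{proof}

\section{The contraction subgroup}\label{sec-contraction}

In this section we prove Theorem~\ref{thm-class}. The group $\G$ is finitely generated, and $\cD_{\vp}$ is arbitrary.

\begin{defn}
A subgroup $L \subset \G$ is \emph{saturated} if it is normal in $\G$ and $\vp^{-1}(L) = L$.
\end{defn}

The group $\Lambda$ is saturated, because each $C_{\ell}$ is normal and the condition in \eqref{eq-Lambda} is unchanged by shifting $n$. A saturated subgroup $L$ satisfies
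\begin{equation}\label{eq-saturated}
\vp^n(L) = L \cap \G_n \ , \quad \text{and therefore} \quad [L : \vp^n(L)] \leq d^n \ .
\end{equation}

\subsection{Uniform contraction}

Finite generation enters this section only through the following lemma.

\begin{lemma}\label{lem-uniform}
For each finite group $F$ there is an integer $k$ with this property: if a homomorphism $\rho \colon \G \to F$ is trivial on some $C_{\ell}$, then $\rho$ is trivial on $\vp^n(\Lambda)$ for all $n \geq k$.
\end{lemma}

\begin{proof}
The set $\Hom(\G,F)$ is finite, so it is enough to find $k$ for a single $\rho$. For the same reason, there is a $k$ such that $\rho \circ \vp^k = \rho \circ \vp^n$ for infinitely many $n$. If $g \in \Lambda$, then $\rho(\vp^n(g)) = e$ for all large $n$, and so $\rho(\vp^k(g)) = e$. Finally, $\vp^n(\Lambda) \subset \vp^k(\Lambda)$ for $n \geq k$.
\end{proof}

\subsection{Normal closures}

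Fix a saturated subgroup $L \subset \Lambda$, and let $M_n$ be the normal closure of $\vp^n(L)$ in $\G$. By \eqref{eq-saturated},
\begin{equation}\label{eq-M}
L = M_0 \supset M_1 \supset M_2 \supset \cdots \ , \qquad L \cap \G_n \subset M_n \ , \qquad [L : M_n] \leq d^n \ .
\end{equation}

\begin{lemma}\label{lem-stall}
If $M_j = M_{j+1}$ for some $j$, then $L \subset C_{\vp}$.
\end{lemma}

\begin{proof}
We have $\vp^{n+1}(L) \subset \vp(M_n) \subset M_{n+1}$, so $M_{n+1}$ is the normal closure of $\vp(M_n)$. By induction, $M_n = M_j$ for all $n \geq j$. Given $\ell$, Lemma~\ref{lem-uniform} applied to $\G \to \G/C_{j+\ell}$ gives $M_n \subset C_{j+\ell}$ for large $n$. Thus $\vp^j(L) \subset M_j \subset \G_{j+\ell} = \vp^j(\G_{\ell})$, and $L \subset \G_{\ell}$ as $\vp$ is injective. Since $L$ is normal and $\ell$ is arbitrary, $L \subset C_{\vp}$.
\end{proof}

The next lemma is the main point. It says that commutators move down the chain $(M_n)$ ahead of schedule, by as many steps as we wish.

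\begin{lemma}\label{lem-gain}
For each $r \geq 1$ there is an $n$ such that $\vp^n([\Lambda, L]) \subset M_{n+r}$.
\end{lemma}

\begin{proof}
Take $k$ from Lemma~\ref{lem-uniform} for the symmetric group $F = \Perm(d^r)$ on $d^r$ symbols. There is an $n \geq k$ with
$$[M_n : M_{n+r}] \leq d^r \ .$$
Otherwise \eqref{eq-M} would give $(d^r+1)^t \leq [M_k : M_{k+tr}] \leq d^k (d^r)^t$ for every $t$, which fails for large $t$.

The conjugation action of $\G$ on $M_n/M_{n+r}$ can therefore be regarded as a homomorphism $\rho \colon \G \to F$. It is trivial on $C_{n+r}$, since
$$[C_{n+r}, M_n] \subset C_{n+r} \cap L \subset M_{n+r} \ .$$
By the choice of $k$, it is trivial on $\vp^n(\Lambda)$. Hence $\vp^n([\Lambda,L]) \subset [\vp^n(\Lambda), M_n] \subset M_{n+r}$.
\end{proof}

\subsection{A central series}

For a saturated subgroup $L \subset \Lambda$, define
$$L^* = \bigcup_{m \geq 0} \vp^{-m}([\Lambda, L]) \ .$$
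The group $[\Lambda,L]$ is normal in $\G$, lies in $L$, and is mapped into itself by $\vp$. So the union is increasing, $L^*$ is saturated, and $[\Lambda,L] \subset L^* \subset L$.

\begin{prop}\label{prop-descent}
Let $L \subset \Lambda$ be saturated. If $L^* \G_1 = L \G_1$, then $L \subset C_{\vp}$.
\end{prop}

\begin{proof}
The hypothesis and \eqref{eq-saturated} give $L = L^*(L \cap \G_1) = L^* \vp(L)$. As $\vp(L)$ has finite index in $L$, there is a finite set $T \subset L^*$ with $L = T \vp(L)$. Choose $m$ with $\vp^m(T) \subset [\Lambda,L]$, and then take $n$ from Lemma~\ref{lem-gain} for $r = m+1$. We obtain
$$\vp^{n+m}(L) \subset \vp^n([\Lambda,L]) \cdot \vp^{n+m+1}(L) \subset M_{n+m+1} \ .$$
So $M_{n+m} = M_{n+m+1}$, and Lemma~\ref{lem-stall} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
Put $c = \Omega(d)$, $L_0 = \Lambda$ and $L_{i+1} = L_i^*$. By induction, $L_i$ is saturated and contains $\gamma_{i+1}(\Lambda)$. Consider the chain of subgroups
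$$\G \supset L_0 \G_1 \supset L_1 \G_1 \supset \cdots \supset L_{c+1} \G_1 \supset \G_1 \ .$$
The product of the $c+1$ indices $[L_i \G_1 : L_{i+1} \G_1]$, for $0 \leq i \leq c$, divides $d$. So one of them equals $1$. For that $i$, Proposition~\ref{prop-descent} gives $\gamma_{c+1}(\Lambda) \subset L_i \subset C_{\vp}$.
\end{proof}

\section{Finite discriminant}\label{sec-finite}

We now combine Theorem~\ref{thm-class} with Lemma~\ref{lem-index}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that $\cD_{\vp}$ is finite, and let $W$ be the intersection of all subgroups of $\G$ of index at most $|\cD_{\vp}|$. A finitely generated group has only finitely many such subgroups, so $W$ has finite index in $\G$. If $\cD_{\vp}$ is trivial, then $W = \G$. By Lemma~\ref{lem-index}, for each $\ell$ we have $W \subset \vp^{-n}(C_{\ell})$ for all large $n$. Hence $W \subset \Lambda$, and the image of $W$ in $\G/C_{\vp}$ is nilpotent by Theorem~\ref{thm-class}. This proves both (1) and (2).
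\end{proof}

The application to the question of Nekrashevych and Pete follows at once.

\begin{cor}[{\cite[Theorem~1.5]{HLvL2021}}]
A finitely generated group $\G$ with a renormalization $\vp$ is virtually nilpotent if $K_{\vp}$ and $\cD_{\vp}$ are finite, and nilpotent if they are trivial.
\end{cor}

\begin{proof}
In the first case $C_{\vp}$ is a finite normal subgroup of $\G$, so its centralizer $Z$ in $W$ has finite index in $\G$. By Theorem~\ref{thm-class}, $\gamma_{\Omega(d)+2}(Z) \subset [Z, C_{\vp}] = \{e\}$. In the second case $C_{\vp}$ is trivial, and Theorem~\ref{thm-main}(1) applies.
\end{proof}

\begin{remark}
{\rm
When $\cD_{\vp}$ is finite, one has the sharper estimate $[\G : \Lambda] \leq |\cD_{\vp}|$. In the notation of Lemma~\ref{lem-index}, choose $\ell$ with $|E_{\ell}|$ maximal. For each $j \geq \ell$ and all large $n$, the subgroups $\vp^{-n}(C_j) \subset \vp^{-n}(C_{\ell})$ both have index $|E_{\ell}|$, so they coincide. Also $\vp^{-1}(C_{\ell+1})$ is normal in $\G$ and lies in $\G_{\ell}$, so it lies in $C_{\ell}$. For large $n$ this gives
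$$\vp^{-n-1}(C_{\ell}) = \vp^{-n-1}(C_{\ell+1}) \subset \vp^{-n}(C_{\ell}) \ ,$$
and equality holds because the indices agree. So for each $j \geq \ell$ the sequence $\vp^{-n}(C_j)$ is eventually constant, with a value independent of $j$. By \eqref{eq-Lambda} that value is $\Lambda$. Thus $\G/C_{\vp}$ has a normal nilpotent subgroup of index at most $|\cD_{\vp}|$ and class at most $\Omega(d)$.
}
\end{remark}

\section{Applications and Examples}\label{sec-examples}

In this section we apply the argument to profinite groups, and then illustrate its hypotheses and its limits.

\subsection{Open embeddings of profinite groups}

For a continuous endomorphism $\vp$ of a profinite group $G$, let $\Con(\vp) = \{g \in G \mid \vp^n(g) \to e\}$. Reid \cite[Question~1]{Reid2014} asked whether this group is nilpotent when $G$ is topologically finitely generated and $\vp$ is an open embedding. Gl\"ockner and Willis \cite[Remark~4.8]{GW2021} showed that it is. Section~\ref{sec-contraction} gives an elementary proof, with a bound.

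\begin{thm}
Let $G$ be a topologically finitely generated profinite group, and let $\vp$ be a continuous renormalization of $G$ of index $d$. Then $\Con(\vp)$ is nilpotent of class at most $\Omega(d)$.
\end{thm}

\begin{proof}
Take $\G = G$. The subgroups $C_{\ell}$ are closed of finite index, hence open. So all the homomorphisms $\rho \circ \vp^n$ in Lemma~\ref{lem-uniform} are continuous. There are only finitely many continuous homomorphisms $G \to F$, so that lemma holds, and with it the rest of Section~\ref{sec-contraction}. Since $\Con(\vp) \subset \Lambda$, we get $\gamma_{\Omega(d)+1}(\Con(\vp)) \subset \Con(\vp) \cap K_{\vp}$.

Let $g \in \Con(\vp) \cap K_{\vp}$, and let $\rho$ be a continuous homomorphism from $G$ to a finite group. Choose $k$ with $\rho \circ \vp^k = \rho \circ \vp^n$ for infinitely many $n$, and write $g = \vp^k(h)$. Then $h \in \Con(\vp)$, and so $\rho(g) = \rho(\vp^n(h)) = e$ for a suitable large $n$. As $\rho$ is arbitrary, $g = e$.
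\end{proof}

\subsection{Infinitely generated groups}

Let $\vp$ be the right shift on $\G = \bigoplus_{i \geq 0} F$, where $F$ is a nonabelian finite simple group. As observed in \cite[Section~9.1]{HLvL2021}, the conclusion of Theorem~\ref{thm-main} fails here. We have $\Lambda = \G$, and the step that breaks down is Lemma~\ref{lem-uniform}: the $n$-th coordinate projection $\G \to F$ is trivial on $C_{n+1}$ but not on $\vp^n(\Lambda)$.

\subsection{The Heisenberg group}\label{subsec-heisenberg}

Let $\cH$ be the free nilpotent group of class $2$ on $a$ and $b$, and put $z = [a,b]$. For $s \geq 1$, let $N_s$ be the normal subgroup of elements $a^i b^j z^k$ with $i,j,k$ divisible by $s$.

For a prime $p$, the assignments $\vp(a) = b$ and $\vp(b) = a^p$ define a renormalization with image $\{a^{pi} b^j z^{pk}\}$, of index $p^2$. Its iterates satisfy $N_{p^{2n}} \subset \vp^{2n}(\cH) \subset N_{p^n}$. Hence $C_{\vp}$ is trivial and $\vp^{4n}(\cH) \subset C_{2n}$, so $\Lambda = \cH$. The class of $\Lambda$ is $2 = \Omega(p^2)$, and the bound in Theorem~\ref{thm-class} is attained.

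Now take $\vp(a) = a^p$ and $\vp(b) = b^q$ for distinct primes $p$ and $q$. It is computed in \cite[Section~9.3]{HLvL2021} that $C_{\ell} = N_{(pq)^{\ell}}$ and that $\cD_{\vp}$ is infinite. By \eqref{eq-Lambda}, the group $\Lambda$ is the center $\langle z \rangle$. It has infinite index although $K_{\vp}$ is trivial, so Theorem~\ref{thm-class} does not settle the question of Nekrashevych and Pete.

\section{Problems}\label{sec-problems}

The bound in Theorem~\ref{thm-class} is attained for $\Omega(d) = 1$ by the group $\mZ$, and for $\Omega(d) = 2$ by the first example in Section~\ref{subsec-heisenberg}. We make no claim of sharpness for larger values.

\begin{prob}
Determine the largest possible nilpotency class of the image of $\Lambda$ in $\G/C_{\vp}$ as a function of $\Omega(d)$, for $\G$ finitely generated. Is the answer smaller when $\cD_{\vp}$ is required to be finite?
\end{prob}

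\end{document}
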